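# Explicit Sandwiching Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract**

Klivans and Meka proved that every function of $m$ halfspaces has an $\ell_1$ polynomial approximator, of degree independent of the dimension, under every log-concave distribution. Such functions can therefore be learned agnostically in polynomial time when $m$ and the accuracy $\varepsilon$ are constant. We give a short proof in which the polynomial is written down and its error is bounded pointwise. The proof is elementary calculus. It needs no duality, Fourier transform, smoothing of the target, or theorem from approximation theory.

The construction gives sandwiching polynomials of degree $\exp(O(m^2/\varepsilon))$, which improves the original bound in both parameters. It also gives the smoothed-analysis results of Klivans and Meka, again with lower degree.

# 1 Introduction: Polynomial Approximation Under Exponential Tails

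The standard way to learn a concept class agnostically is to show that its members are close in $\ell_1$ to low-degree polynomials, and then to run polynomial regression [KKMS]. Under the Gaussian distribution, one can approximate the target on a large ball and let the tail of the distribution absorb the growth of the polynomial outside it. A log-concave distribution may have tails as heavy as $e^{-|y|}$, and at that rate the argument breaks down.

Klivans and Meka [KM] showed that functions of halfspaces have good approximators nonetheless. The purpose of this paper is to derive their theorem from one observation. The polynomial
$$\prod_{j=1}^d\Big(1+\frac{iy}{j}\Big)$$
has modulus at most $e^{\pi|y|/2}$ for every $d$, while near the origin its argument turns at speed about $\ln d$. Its imaginary part can therefore serve as a sine wave of arbitrarily high frequency, with growth that an exponential tail can absorb.

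## 1.1 Introduction: Previous Proofs

Kalai et al. [KKMS] treated a single halfspace using the theory of weighted polynomial approximation. The results of Freud, Giroux and Rahman [FGR] give degree $\exp(O(1/\varepsilon))$ in that case (see [RSS, Appendix B.5]).

For $m$ halfspaces, Klivans and Meka [KM] use strong duality for semi-infinite linear programs to reduce the problem to comparing distributions whose low-order moments agree. A quantitative theorem on the moment problem shows that such distributions have close characteristic functions. A multidimensional smoothing inequality converts this to Lévy distance, and anti-concentration finishes the argument. Gollakota, Klivans and Kothari [GKK] extended this method to testable learning.

A second proof, found independently by Kane, appears in [KKM] and gives degree $\exp(\mathrm{poly}(m/\varepsilon))$. It smooths the target in $m$ dimensions and then approximates the Fourier modes by polynomials. Diakonikolas, Kane and Ma [DKM, Appendix C.1] recently extended it to give sandwiching polynomials.

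Koehler and Wu [KW] approximate smooth functions under any sub-exponential distribution. They combine Plancherel's theorem with a complex-analytic bound on the Fourier transform of the residual. A discontinuous target must again be smoothed first. Klivans, Stavropoulos and Vasilyan [KSV] give a simple construction from the multivariate Jackson theorem. It requires tails $\exp(-\Omega(|y|^{1+\gamma}))$ with $\gamma>0$, so it does not cover all log-concave distributions.

## 1.2 Statement of Results

A *function of $m$ halfspaces* has the form
$$f(x)=g(\mathrm{sign}\,L_1(x),\dots,\mathrm{sign}\,L_m(x)).$$
Here $g:\{-1,1\}^m\to\{-1,1\}$ is arbitrary, the maps $L_r:\mathbb R^n\to\mathbb R$ are affine, and $\mathrm{sign}\,0=1$. Polynomials $P_\ell,P_u$ are *$\varepsilon$-sandwiching* for $f$ under $\mathcal D$ if $P_\ell\le f\le P_u$ everywhere and $\mathbb E_{\mathcal D}[P_u-P_\ell]\le\varepsilon$. Throughout, $\varepsilon\in(0,1)$.

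**Theorem 1.1.** *Under any log-concave distribution on $\mathbb R^n$, every function $f$ of $m$ halfspaces has $\varepsilon$-sandwiching polynomials of degree $k=\exp(O(m^2/\varepsilon))$. In particular, $\mathbb E|f-P|\le\varepsilon$ for some polynomial $P$ of degree at most $k$, and functions of $m$ halfspaces are agnostically learnable in time $n^{\exp(O(m^2/\varepsilon))}$.*

This contains the main theorem of [KM] in both its learning form and its quantitative form (Theorems 1.1 and 3.1 there). Section 4 recovers the smoothed results of that paper. We do not treat its separate application to degree-two threshold functions.

| Distribution | Degree in [KM] | Degree here |
|---|---|---|
| Log-concave | $\exp\big((\log\frac{\log m}{\varepsilon})^{O(m)}/\varepsilon^4\big)$ | $\exp(O(m^2/\varepsilon))$ |
| Sub-exponential, $\sigma$-smoothed | $\exp\big((\log\frac{\log m}{\sigma\varepsilon})^{O(m)}/(\sigma\varepsilon)^4\big)$ | $\exp(O(m^2/(\sigma\varepsilon)))$ |
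| Sub-Gaussian, $\sigma$-smoothed | $(\log\frac{\log m}{\sigma\varepsilon})^{O(m)}/(\sigma\varepsilon)^4$ | $O(m^4/(\sigma\varepsilon)^2)$ |

Figure 1: Degree bounds for arbitrary functions of $m$ halfspaces.

## 1.3 Overview of the Proof and Its Sources

From the product above we build a polynomial bump $K$ concentrated at the origin. One integral then gives a polynomial $S$ with $|S-\mathrm{sign}|\le K$. We substitute $S$ into the multilinear extension of $g$. The resulting error is at most a sum of univariate polynomials, one for each halfspace, so the joint distribution of the $L_r$ never enters.

The proof of Theorem 1.1 quotes two results, both of which the original proof also needs. One is that marginals of log-concave densities are log-concave. The other is the regression theorem that turns an approximator into an algorithm.

The univariate ideas are classical.

- The inequality $|S-\mathrm{sign}|\le K$, with $S$ entire and $K(y)=(\sin(\pi y)/\pi y)^2$, is Beurling's (see [Vaa]). Holt and Vaaler [HV] replaced the sine by more general functions. The polynomial version underlies the Chebyshev–Markov–Stieltjes inequalities [Akh].
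- Writing an interpolation error as an integral along the imaginary axis goes back to Bernstein's work on $|y|$ [Ber].
- Polynomials that respect a weight on the real line and are large off it are the standard tool in Bernstein's weighted approximation problem [Lub].
- Gopalan et al. [GOWZ] combined univariate sandwiching polynomials to handle functions of halfspaces under product distributions, at a cost exponential in $m$ for general $g$.

Our contribution is to choose a kernel for which each step can be checked by hand, and to combine the halfspaces without the exponential cost.

# 2 Preliminaries

If a distribution is supported on a proper affine subspace, we take the affine hull of its support as the ambient space. Constant halfspaces can be absorbed into $g$, so we assume that no $L_r$ is constant.

## 2.1 Agnostic Learning

An agnostic learner for a class $\mathcal C$ receives independent examples from a distribution on $\mathbb R^n\times\{-1,1\}$ whose first marginal is $\mathcal D$. With probability $1-\delta$ it must return a hypothesis with error at most $\mathsf{opt}+\varepsilon$, where $\mathsf{opt}$ is the infimum of the errors of members of $\mathcal C$. We use the $\ell_1$ form of the guarantee for polynomial regression.

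**Theorem 2.1** ([KKMS]). *Suppose that every $f\in\mathcal C$ has a polynomial $P$ of degree at most $k$ with $\mathbb E_{\mathcal D}|f-P|\le\varepsilon$. Then $\ell_1$ polynomial regression achieves error $\mathsf{opt}+O(\varepsilon)$ with probability $1-\delta$, in time $\mathrm{poly}(n^k/\varepsilon,\log(1/\delta))$.*

## 2.2 Probability

We need an exponential tail, and anti-concentration at the origin only.

**Definition 2.2.** A real random variable $Y$ is *$\beta$-tame* if $\mathbb E\,e^{|Y|}\le\beta$ and $\Pr[|Y|\le t]\le\beta t$ for all $t>0$.

Multiplying $L_r$ by a positive number does not change $f$. The following choice of scale handles all thresholds at once.

**Fact 2.3.** *Let $V$ have density at most $b/(1+|v|)$, where $b\ge1$. For $\theta\in\mathbb R$, let $Y=(V-\theta)/(1+|\theta|)$. Then $|Y|\le\max(1,|V|)$, and $\Pr[|Y|\le t]\le4bt$ for all $t>0$.*

*Proof.* The first claim follows from the triangle inequality. For the second we may assume $t\le1/2$. Then $|Y|\le t$ confines $V$ to an interval of length $2t(1+|\theta|)$, on which $1+|v|\ge(1+|\theta|)/2$. $\square$

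**Lemma 2.4.** *If $X$ is log-concave and $L$ is a nonconstant affine function, then some positive multiple of $L(X)$ is $60$-tame.*

*Proof.* The variable $L(X)$ has a log-concave density [Pre]. Write $L(X)=\lambda(V-\theta)$, choosing $\lambda>0$ and $\theta$ so that the density $\rho$ of $V$ has its maximum at $0$, with $\rho(0)=2e$.

Since $\rho$ is unimodal and integrates to $1$, we have $\rho(\pm\frac12)\le2=\rho(0)/e$. Concavity of $\ln\rho$ then gives $\rho(v)\le\rho(0)e^{-2|v|}$ for $|v|\ge\frac12$. Hence $\rho(v)\le2e^{2-2|v|}\le15e^{-2|v|}$ for all $v$.

Apply Fact 2.3 with $b=15$, and note that $\mathbb E\,e^{|Y|}\le e+\mathbb E\,e^{|V|}\le e+30$. $\square$

# 3 Explicit Sandwiching Polynomials

**Theorem 3.1.** *Let $f=g(\mathrm{sign}\,L_1,\dots,\mathrm{sign}\,L_m)$, let $X\leftarrow\mathcal D$, and suppose that each $L_r(X)$ is $\beta$-tame. Then $f$ has $\varepsilon$-sandwiching polynomials under $\mathcal D$ of degree at most $4m\lceil\exp(56\pi\beta m^2/\varepsilon)\rceil$.*

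Together with Lemma 2.4 and Theorem 2.1, this gives Theorem 1.1. We construct the polynomials in Sections 3.1 and 3.2 and take expectations in Section 3.3.

## 3.1 The Sign Function

Fix $a_1,\dots,a_d>0$. For real $y$ put
$$A=\sum_{j=1}^d a_j,\qquad W(y)=\prod_{j=1}^d(1+a_j^2y^2),\qquad K(y)=\left(\frac{\mathrm{Im}\prod_{j=1}^d(1+ia_jy)}{Ay}\right)^2 .$$

**Lemma 3.2.** *$K$ is an even real polynomial of degree less than $2d$. It satisfies $K(0)=1$ and $K(it)\ge1$ for all real $t$. For all real $y$,*
$$0\le K(y)\le W(y)\min\big(1,(Ay)^{-2}\big).\tag{3.1}$$

*Proof.* Write $\prod_j(1+a_jz)=\sum_k c_kz^k$, so that $c_k\ge0$ and $c_1=A$. Then
$$K(y)=A^{-2}(c_1-c_3y^2+c_5y^4-\cdots)^2,\qquad K(it)=A^{-2}(c_1+c_3t^2+c_5t^4+\cdots)^2,$$
which gives every claim but (3.1).

The product $\prod_j(1+ia_jy)$ has modulus $\sqrt{W(y)}$ and argument $\phi=\sum_j\arctan(a_jy)$. Thus $K(y)=W(y)\sin^2\phi/(Ay)^2$. Now (3.1) follows from $|\sin\phi|\le\min(1,|\phi|)$ and $|\phi|\le A|y|$. $\square$

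**Lemma 3.3.** *The function*
$$S(y)=\frac2\pi\int_0^\infty\frac{y}{y^2+t^2}\left(1-\frac{K(y)}{K(it)}\right)dt$$
*is a real polynomial of degree less than $2d$. For all real $y$,*
$$|S(y)-\mathrm{sign}\,y|\le K(y)\qquad\text{and}\qquad|S(y)|\le\max(1,K(y)-1).\tag{3.2}$$

*Proof.* Since $K$ is even, $y^2+t^2=y^2-(it)^2$ divides $K(it)-K(y)$. The quotient is a real polynomial in $y$ and $t$ of total degree at most $\deg K-2$. The denominator $K(it)$ is at least $1$ and has degree $\deg K$ in $t$. So the integrand is a polynomial in $y$, of degree less than $2d$, whose coefficients are continuous in $t$ and $O(t^{-2})$ at infinity. Integrating each coefficient shows that $S$ is a polynomial.

For $y\ne0$, the function $\frac2\pi\frac{|y|}{y^2+t^2}$ is a probability density on $t>0$. Let $\tau\in[0,1]$ be the mean of $1/K(it)$ under this density. Then
$$S(y)=\mathrm{sign}(y)\,\big(1-\tau K(y)\big),$$
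which gives both inequalities. At $y=0$ they hold because $S(0)=0$ and $K(0)=1$. $\square$

## 3.2 Combining the Halfspaces

Let $G(z)=\sum_{s\in\{-1,1\}^m}g(s)\prod_{r=1}^m\frac{1+s_rz_r}{2}$ be the multilinear polynomial that agrees with $g$ on $\{-1,1\}^m$.

**Lemma 3.4.** *For every $y\in\mathbb R^m$,*
$$\big|g(\mathrm{sign}\,y_1,\dots,\mathrm{sign}\,y_m)-G(S(y_1),\dots,S(y_m))\big|\le\sum_{r=1}^m\big(K(y_r)+K(y_r)^{2m}\big).$$

*Proof.* Since $|g|=1$,
$$|\partial_rG(z)|\le\prod_{q\ne r}\frac{|1+z_q|+|1-z_q|}{2}=\prod_{q\ne r}\max(1,|z_q|).$$
Suppose that $B\ge1$ and that $|S(y_r)|\le B$ for all $r$. By the mean value theorem on $[-B,B]^m$ and the first inequality of (3.2), the error is at most $B^{m-1}\sum_rK(y_r)$.

Let $M=\max_rK(y_r)$, and use the second inequality of (3.2) to choose $B$. If $M\le2$, take $B=1$, and the error is at most $\sum_rK(y_r)$. If $M>2$, take $B=M$, and the error is at most $mM^m\le M^{2m}\le\sum_rK(y_r)^{2m}$. $\square$

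## 3.3 Taking Expectations

*Proof of Theorem 3.1.* Define
$$P(x)=G\big(S(L_1(x)),\dots,S(L_m(x))\big),\qquad R(x)=\sum_{r=1}^m\big(K(L_r(x))+K(L_r(x))^{2m}\big).$$
Both have degree at most $4md$, and Lemma 3.4 gives $P-R\le f\le P+R$ everywhere. It remains to arrange that $\mathbb E[2R(X)]\le\varepsilon$.

Take $a_j=1/(2\pi mj)$, and write $u=|y|/(2\pi m)$. Comparing a sum with an integral and integrating by parts,
$$\ln W(y)=\sum_{j=1}^d\ln\Big(1+\frac{u^2}{j^2}\Big)\le\int_0^\infty\ln\Big(1+\frac{u^2}{t^2}\Big)dt=\int_0^\infty\frac{2u^2\,dt}{u^2+t^2}=\pi u=\frac{|y|}{2m}.$$
Thus $1\le W(y)^{2m}\le e^{|y|}$. By (3.1), each of $K(y)$ and $K(y)^{2m}$ is at most
$$e^{|y|}\min\big(1,(Ay)^{-2}\big)\le e\cdot\min\big(1,(Ay)^{-2}\big)+A^{-2}e^{|y|}.\tag{3.3}$$
Here the first term covers $|y|\le1$ and the second covers $|y|>1$.

If $Y$ is $\beta$-tame, then
$$\mathbb E\min\big(1,(AY)^{-2}\big)=\int_0^1\Pr\Big[|Y|<\frac1{A\sqrt t}\Big]dt\le\frac{2\beta}A .$$
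So when $A\ge1$, the right side of (3.3) has expectation at most $2e\beta/A+\beta/A^2\le7\beta/A$. Summing the $2m$ terms of $R$ gives
$$\mathbb E[2R(X)]\le28\beta m/A.\tag{3.4}$$

Finally, $A\ge(\ln d)/(2\pi m)$. The choice $d=\lceil\exp(56\pi\beta m^2/\varepsilon)\rceil$ gives $A\ge28\beta m/\varepsilon\ge1$, and hence $\mathbb E[2R(X)]\le\varepsilon$. $\square$

This completes the proof of Theorem 1.1.

**Remark 3.5.** For sandwiching polynomials, the dependence on $\varepsilon$ is optimal up to the constant in the exponent. Nevai and Totik [NT] proved that every polynomial $q$ of degree at most $k$, with $k\ge1$, satisfies
$$\sup_y|q(y)|e^{-|y|}\le C\log(k+1)\int|q(y)|e^{-|y|}dy$$
for an absolute constant $C$. Let $P_\ell,P_u$ be $\varepsilon$-sandwiching for $\mathrm{sign}\,y$ under the log-concave density $\frac12e^{-|y|}$, and take $q=P_u-P_\ell$. By continuity $q(0)\ge2$, so $\log(k+1)\ge1/(C\varepsilon)$.

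# 4 Smoothed Distributions

A distribution $\mathcal D$ is *sub-exponential* ($p=1$) or *sub-Gaussian* ($p=2$) if every nonconstant one-dimensional projection $U$, normalized to mean $0$ and variance $1$, satisfies $\Pr[|U|>t]\le Ce^{-\alpha t^p}$ for all $t>0$. Implied constants in this section may depend on $C$ and $\alpha$.

For $\sigma\in(0,1)$, let $\mathcal D(\sigma)$ be the law of $X+Z$, where $X\leftarrow\mathcal D$ and $Z\leftarrow\mathcal N(0,\Sigma)$ are independent and $\Sigma\succeq\sigma^2\,\mathrm{cov}(X)$. This includes the perturbations with $\Sigma\succeq\sigma\,\mathrm{cov}(X)$ allowed in [KM].

**Theorem 4.1.** *If $\mathcal D$ is sub-exponential, then every function of $m$ halfspaces has $\varepsilon$-sandwiching polynomials of degree $\exp(O(m^2/(\sigma\varepsilon)))$ under $\mathcal D(\sigma)$.*

**Theorem 4.2.** *If $\mathcal D$ is sub-Gaussian, then degree $O(m^4/(\sigma\varepsilon)^2)$ suffices.*

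Theorem 2.1 turns both statements into learning algorithms.

## 4.1 Sub-Exponential Tails

**Lemma 4.3.** *Let $\mathcal D$ satisfy the tail bound with exponent $p\in\{1,2\}$, and let $L$ be a nonconstant affine function. Then some positive multiple $Y$ of $L(X+Z)$ satisfies $\mathbb E\,e^{|Y|^p}\le\beta$ and $\Pr[|Y|\le t]\le\beta t$ for all $t>0$, with $\beta=O(1/\sigma)$.*

*Proof.* Write $L(X+Z)=\lambda(V-\theta)$, where $\lambda>0$ and $V$ has mean $0$ and variance $1$. Then $V=U+N$, where $U$ and $N$ are the centered contributions of $X$ and $Z$. Their variances sum to $1$, and $\mathrm{Var}\,N\ge\sigma^2\,\mathrm{Var}\,U$, so $\mathrm{Var}\,N\ge\sigma^2/2$.

The Gaussian density $\varphi$ of $N$ therefore satisfies $\varphi(z)\le1/\sigma$ and $|z|\varphi(z)\le1$. The density of $V$ is $\rho(v)=\mathbb E\,\varphi(v-U)$, and
$$(1+|v|)\rho(v)\le\mathbb E\big[(1+|U|+|v-U|)\,\varphi(v-U)\big]\le2/\sigma+1\le3/\sigma .$$
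By Fact 2.3, $Y_0=(V-\theta)/(1+|\theta|)$ satisfies $\Pr[|Y_0|\le t]\le12t/\sigma$ and $|Y_0|\le1+|U|+|N|$. The tail bounds for $U$ and $N$ give $\mathbb E\,e^{|cY_0|^p}\le2$ for some $c\in(0,1)$ that depends only on $C$ and $\alpha$. Take $Y=cY_0$ and $\beta=12/(c\sigma)$. $\square$

*Proof of Theorem 4.1.* Rescale each $L_r$ as in Lemma 4.3 with $p=1$, and apply Theorem 3.1. $\square$

## 4.2 Sub-Gaussian Tails

*Proof of Theorem 4.2.* Rescale each $L_r$ as in Lemma 4.3 with $p=2$. Define $P$ and $R$ as in Section 3.3, but with $a_j=(2md)^{-1/2}$ for every $j$. Then
$$W(y)^{2m}=\Big(1+\frac{y^2}{2md}\Big)^{2md}\le e^{y^2},\qquad A=\sqrt{\frac d{2m}} .$$
Inequality (3.3) holds with $e^{y^2}$ in place of $e^{|y|}$, so (3.4) holds unchanged. Taking $d=\lceil2m(28\beta m/\varepsilon)^2\rceil$ gives $\mathbb E[2R]\le\varepsilon$. The degree is at most $4md=O(m^4/(\sigma\varepsilon)^2)$. $\square$

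## 4.3 Bounded Independence on the Hypercube

**Corollary 4.4.** *There is $k=O(m^4/(\sigma\varepsilon)^2)$ with the following property. Let $\mathcal D$ be a distribution on $\{-1,1\}^n$ under which every set of at most $k$ coordinates is uniformly distributed. Then functions of $m$ halfspaces have $\varepsilon$-sandwiching polynomials of degree at most $k$ under $\mathcal D(\sigma)$.*

*Proof.* The uniform distribution on the cube is sub-Gaussian by Hoeffding's inequality, and for $k\ge2$ it has the same covariance as $\mathcal D$. Perturb it by the same $Z$ and take the polynomials given by Theorem 4.2. They sandwich $f$ on all of $\mathbb R^n$. Their expected gap depends only on moments of order at most $k$, and these are the same for the two perturbed distributions. $\square$
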